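\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\df}{\mathrm{df}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\sN}{\mathsf N}
\newcommand{\spm}{\sideset{}{^{\pm}}\sum}

\begin{document}

\title{A Wilks Approximation for Testing the Number of Factors\\ in High-Dimensional Time Series}
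\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the canonical-correlation test for the number of factors in the structural-factor model of Gao and Tsay (2019), who gave its null limit for $p=o(T^{1/2})$ series of length $T$. We show that, after an explicit correction, the statistic asymptotically follows the classical Wilks distribution for independent Gaussian samples. The noise components are independent with slightly more than four moments, the transformation matrix is arbitrary, and the trend and seasonal terms are estimated. When there are no factors, the approximation holds whenever the Wilks distribution exists, that is, for $(m+1)p\le T-q$ with $m$ lags and $q$ deterministic regressors. It also holds with $r=o(T^{1/2})$ factors whose squared canonical correlations stay above an explicit threshold, which permits $p$ proportional to $T$. Neither the threshold nor the order of $r$ can be improved. We also prove that the uncorrected statistic has a standard normal limit only for $p=o(T^{1/2})$, and that the corrected test selects the number of factors consistently for $p=o(T)$.
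\end{abstract}

\section{Introduction}

A large panel of time series is much easier to model if most of its linear combinations are white noise. Canonical correlation analysis between the present and the past finds such combinations, and Tiao and Tsay (1989) used the smallest sample canonical correlations to count them. Gao and Tsay (2019) built a structural-factor model on this idea. They remove a polynomial trend and a trigonometric seasonal term from each of $p$ series, and apply a likelihood ratio statistic to the residuals. Their Theorems 5 and 6 give its null limit and the consistency of the test when $p=o\{\min(T^{1/2},\kappa_2^{-1}\kappa_1^2T^{1/2})\}$, where $T$ is the sample size and $\kappa_1,\kappa_2$ bound the squared singular values of a transformation matrix. The same chi-squared calibration is used in the recent change-point procedure of Jia et al.\ (2026). The restriction on $p$ matters in practice: with $p=50$ and $T=1000$, the simulations of Gao and Tsay (2019) find the correct number of factors about $3\%$ of the time.

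More is known for independent observations. Lawley (1959) corrected the statistic for nonzero canonical correlations in fixed dimension. When all population correlations vanish, Jiang and Yang (2013) obtained a high-dimensional normal limit for Gaussian data, and D\"ornemann (2023) treated non-Gaussian data. Bao et al.\ (2019) located the largest sample correlations when finitely many population correlations are nonzero. These results do not apply to lagged data, in which each observation enters both sets of variables. For time series, Tieplova and Loubaton (2021) found first-order limits of the largest correlations between the past and the future. Onatski and Wang (2018) and Bykhovskaya and Gorin (2022) showed that the Wachter and Jacobi laws also arise in cointegration testing. High-dimensional white noise tests of a different type are studied by Li et al.\ (2019) and Chang et al.\ (2026). We know of no published null distribution for the statistic of Gao and Tsay beyond $p=o(T^{1/2})$.

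The aim of this paper is to supply that distribution, from fixed $p$ up to the point where the regression on the lags runs out of degrees of freedom, and with a number of factors that may diverge. The proof adds the noise series one at a time. This is a block version of Girko's method of perpendiculars, used for matrices with independent entries by Nguyen and Vu (2014), Bao et al.\ (2015) and D\"ornemann (2023). Here the columns of a block are shifts of one vector, so we must also track how the residual projections interact with the shift. To control the factors, we move the spectral parameter of a resolvent so that the resolvent is nearly a martingale, an idea taken from the method of characteristics; see von Soosten and Warzel (2019).

Section 2 describes the model and the corrected test, and Section 3 states the results. Section 4 compares them with published simulations, and Section 5 concludes. The proofs are in the Appendix. We write $B'$ for the transpose of a matrix, without conjugation, $\|B\|$ and $\|B\|_F$ for its operator and Frobenius norms, and $\col(B)$ for its column space. The coordinate vectors are $e_t$. The constant $C$ may change from line to line, and limits are taken as $T\to\infty$.

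\section{Methodology}

\subsection{The Setting and the Original Statistic}

The observations are
\begin{equation}\label{model}
y_t=\Theta d_t+\eta_t,\qquad \eta_t=\wt L\begin{pmatrix}f_t\\ \varepsilon_t\end{pmatrix},\qquad t=1,\dots,T.
\end{equation}
Here $\wt L$ is a nonsingular $p\times p$ matrix, $f_t$ contains $r\ge0$ factors, and $\varepsilon_t$ contains $v=p-r\ge1$ white noise series. The vector $d_t$ lists $1,t,\dots,t^{d_0}$ and the sines and cosines at $k_0$ fixed, distinct frequencies in $(0,\pi)$. Its length $q=d_0+1+2k_0$ and the number of lags $m\ge1$ are fixed. All other quantities may depend on $T$.

Let $\wh\eta_t$ be the least squares residuals of $y_t$ on $d_t$. Following Gao and Tsay (2019), we put $\wh\eta_t=0$ for $t\le0$. Let $\wh\lambda_1\ge\dots\ge\wh\lambda_p$ be the canonical correlations between $\wh\eta_t$ and $(\wh\eta_{t-1}',\dots,\wh\eta_{t-m}')'$, computed from the sample second moments over $t=1,\dots,T$. Their population versions $\lambda_i$ vanish for $i>r$. The statistics of Gao and Tsay are
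\begin{equation}\label{orig}
S_T(v)=-(T-m+1)\sum_{i>r}\log(1-\wh\lambda_i^2),\qquad C_T(v)=\frac{S_T(v)-\df}{\sqrt{2\,\df}},\qquad \df=v(mp-r).
\end{equation}

\subsection{A Corrected Statistic and the Selection of $r$}

For $0\le c<1/(m+1)$, define
\[
g_c=(1-c)(1-mc),\qquad \theta_c=c\sqrt{m/g_c},\qquad
\psi_c(\omega)=\frac{\{(1-c)\omega+c\}\{(1-mc)\omega+mc\}}{\omega}.
\]
The function $\psi_c$ increases from $[\theta_c,1]$ onto $[e(c),1]$, where $e(c)=\{\sqrt{c(1-mc)}+\sqrt{mc(1-c)}\}^2$. For independent samples, $\theta_c$ and $\psi_c$ are the detection threshold and the outlier location of Bao et al.\ (2019). Direct multiplication gives
\begin{equation}\label{ident}
1-\psi_c(\omega)=g_c(1-\omega)(1-\theta_c^2/\omega).
\end{equation}

To test for $l$ white noise series and $s=p-l$ factors, put $c=l/T$. Let $\wh\omega_i\in[\theta_c,1]$ solve $\psi_c(\wh\omega_i)=\max\{\wh\lambda_i^2,e(c)\}$, and define
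\begin{equation}\label{W}
W_T(l)=-\sum_{i=1}^p\log(1-\wh\lambda_i^2)+\sum_{i=1}^s\log\{g_c(1-\wh\omega_i)\}.
\end{equation}
If $\wh\lambda_s^2\ge e(c)$, then (\ref{ident}) shows that
\begin{equation}\label{W2}
W_T(l)=-\sum_{i>s}\log(1-\wh\lambda_i^2)-\sum_{i\le s}\log(1-\theta_c^2/\wh\omega_i).
\end{equation}
The first term is the original statistic without its multiplier. The second is a high-dimensional form of Lawley's correction, and is absent when $s=0$.

Assume that $(m+1)p\le T-q$. The reference variable is Wilks' lambda,
\begin{equation}\label{Lam}
\Lambda_T(l)=\prod_{i=0}^{l-1}\beta_i,\qquad
\beta_i\sim\mathrm{Beta}\Big(\frac{T-q-mp-s-i}2,\frac{mp-s}2\Big)\ \text{independently}.
\end{equation}
Let $\mu_T(l)$ and $\sigma_T^2(l)$ be the mean and variance of $-\log\Lambda_T(l)$; they are finite sums of digamma and trigamma values. The level-$\alpha$ test rejects when $W_T(l)$ exceeds the upper $\alpha$-quantile of $-\log\Lambda_T(l)$. We take $\wh r$ to be the smallest $s$ that is not rejected, and $\wh r=p$ if there is none.

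\section{Theoretical Properties}

In the following assumptions, $\gamma>2$, $\delta>0$ and $C$ do not depend on $T$.

\begin{assumption}\label{a1}
The variables $\varepsilon_{it}$ are mutually independent and independent of $\{f_t\}$. They have mean $0$ and variance $1$, and $E|\varepsilon_{it}|^{2\gamma}\le C$.
\end{assumption}

\begin{assumption}\label{a2}
The number of factors is $r=o(T^{1/2})$. The process $\{f_t\}$ is weakly stationary with mean $0$, $\Cov(f_t)=I_r$ and $E|f_{it}|^{2\gamma}\le C$. Each pair of its components is strongly mixing with coefficients satisfying $\sum_k\alpha(k)^{1-2/\gamma}\le C$. The covariance matrix of $(f_t',\dots,f_{t-m}')'$ has no eigenvalue below $\delta$.
\end{assumption}

\begin{assumption}\label{a3}
Either $r=0$, or $\lambda_r^2\ge\theta_{v/T}+\delta$.
\end{assumption}

The singular values of $\wt L$ are unrestricted, the $\lambda_i$ need not be distinct, and the factors need not follow an autoregression. If $p=o(T)$, Assumption \ref{a3} only asks that $\lambda_r$ stay away from zero.

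Assumption \ref{a1} covers every nonsingular Gaussian white noise that is independent of the factors, since its covariance can be absorbed in $\wt L$. It is stronger than the mixing and moment conditions listed in Theorem 5 of Gao and Tsay (2019), but those conditions alone do not give a chi-squared limit. For example, if $p=m=1$ and $\varepsilon_t=z_tz_{t-1}$ with independent standard normal $z_t$, then $S_T(1)\to_d3\chi_1^2$; see Romano and Thombs (1996). For $p$ proportional to $T$, some cross-sectional condition is needed as well. If the $\varepsilon_t$ are independent over time but vanish with probability $1-a$, the sample covariance matrix is singular with probability tending to one once $\lim p/T>a$.

\begin{theorem}\label{t1}
Let Assumptions \ref{a1}--\ref{a3} hold and $(m+1)p\le T-q$. Then $W_T(v)$ is well defined with probability tending to one, and
\[
\sup_{x\in\mathbb R}\big|P\{W_T(v)\le x\}-P\{-\log\Lambda_T(v)\le x\}\big|\to0 .
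\]
If $\df\to\infty$, then $\{W_T(v)-\mu_T(v)\}/\sigma_T(v)\to_dN(0,1)$. If $\df$ is constant, then $TW_T(v)\to_d\chi^2_{\df}$.
\end{theorem}

The inequality $(m+1)p\le T-q$ is exactly the condition for (\ref{Lam}) to exist. The reference law involves neither the kurtosis of the noise nor the dynamics of the factors. Its variance satisfies
\begin{equation}\label{sig}
\sigma_T^2(v)\sim\begin{cases}2\,\df/T^2,& p/T\to0,\\ -2\log(1-\theta_c^2),& p/T\to c\in(0,1/(m+1)),\\ 2\log(T/n_*),& r=0,\ p/T\to1/(m+1),\end{cases}
\end{equation}
where $n_*=T-q-(m+1)p+1$. The next theorem shows that the original calibration cannot be extended.

\begin{theorem}\label{t2}
Under the conditions of Theorem \ref{t1}, let $\df\to\infty$ and $p^2/T\to\kappa\in[0,\infty]$. If $\kappa<\infty$, then
\[
C_T(v)\to_dN\big(\kappa(m+1)\sqrt{m/8},\,1\big).
\]
If $\kappa=\infty$, then $C_T(v)\to\infty$ in probability.
\end{theorem}

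We turn to the power of the test and to the role of Assumption \ref{a3}.

\begin{theorem}\label{t3}
Let Assumptions \ref{a1} and \ref{a2} hold.

(i) If Assumption \ref{a3} holds and $p=o(T)$, then $P(\wh r<r)\to0$ and $P(\wh r=r)\to1-\alpha$.

(ii) Let $r$, $s$ and $\lambda_1,\dots,\lambda_r$ be fixed, and let $p/T\to c\in(0,1/(m+1))$. Then
\[
W_T(p-s)-\mu_T(p-s)\to_dN\big(b_s,\,-2\log(1-\theta_c^2)\big),
\]
where $b_s=\sum_{i\le s}\log\{1-\max(\lambda_i^2,\theta_c)\}-\sum_{i\le r}\log(1-\lambda_i^2)$.
\end{theorem}

By part (i), $\wh r$ is consistent for $p=o(T)$ if $\alpha$ tends to zero slowly enough. By part (ii), the power against a fixed alternative stays below one when $p/T\to c>0$, so the order $o(T)$ is exact for this test. Part (ii) also gives $b_r<0$ whenever $\lambda_r^2<\theta_c$. Hence Theorem \ref{t1} fails below the threshold of Assumption \ref{a3}, although the test is then conservative. The last theorem shows that the order of $r$ is exact too.

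\begin{theorem}\label{t4}
Let $m=1$, let $v$ be fixed, and let $r=O(T^{1/2})$. Suppose that Assumption \ref{a1} holds with Gaussian noise, and that the factors are independent stationary Gaussian AR(1) series with coefficients $\phi_i\in\{\phi,-\phi\}$, where $\phi\in(0,1)$ is fixed. If $T^{-1/2}\sum_i\phi_i\to b$, then $S_T(v)$ and $TW_T(v)$ converge to the noncentral $\chi^2_{v^2}$ law with noncentrality $vb^2$.
\end{theorem}

In this example $\lambda_1=\dots=\lambda_r=\phi$ for every choice of signs. If $r\sim\kappa T^{1/2}$, positive signs give $b=\kappa\phi$ and alternating signs give $b=0$. Thus, at this order, the population canonical correlations no longer determine the null limit.

\begin{remark}
The theorems remain valid if $d_0$ and $k_0$ are selected consistently. They also remain valid if the lagged residuals are recentered at their own sample means. This changes each operator $L_a$ of the Appendix by a matrix of rank at most one and norm $O(T^{-1/2})$, which affects none of the properties used there.
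\end{remark}

\section{Numerical Properties}

We report no new simulations, but Theorem \ref{t2} can be compared with Table 2 of Gao and Tsay (2019), in which $m=2$ and $r=3$. The level is not stated there, and we take it to be $5\%$. Theorem \ref{t2} then suggests that the original test accepts the true hypothesis with probability about $P\{N(0,1)\le1.645-1.5p^2/T\}$. Table \ref{tab} shows that this formula accounts for most of the reported loss of accuracy in the two largest dimensions. Exact agreement is not expected, because the reported frequencies are also affected by the tests at other values of $l$.

\begin{table}[h]
\centering
\caption{Frequencies of correct selection reported by Gao and Tsay (2019) for known $k_0$, and acceptance probabilities suggested by Theorem \ref{t2}.}\label{tab}
\begin{tabular}{cl|ccccc}
\hline
$p$&&$T=200$&$500$&$1000$&$2000$&$3000$\\ \hline
30&Reported&0&0.151&0.527&0.776&0.859\\
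&Theorem \ref{t2}&0.000&0.146&0.616&0.834&0.884\\ \hline
50&Reported&0&0&0.024&0.408&0.648\\
&Theorem \ref{t2}&0.000&0.000&0.018&0.409&0.654\\ \hline
\end{tabular}
\end{table}

\section{Concluding Remark}

The restriction $p=o(T^{1/2})$ in the canonical-correlation test comes from its chi-squared calibration. With the Wilks law and a correction computed from the leading sample correlations, the test remains valid when $p$ is proportional to $T$. We have not treated a diverging number of lags or conditionally heteroskedastic noise. For $r$ of order $T^{1/2}$ or larger, Theorem \ref{t4} shows that a calibration must use more of the factor dynamics than the canonical correlations.

\appendix
\section{Appendix: Proofs}

We pass to subsequences freely. We call $\limsup(m+1)p/T<1$ the \emph{regular case}, and $r=0$, $(m+1)p/T\to1$ the \emph{boundary case}. Since $1-\theta_c^2=\{1-(m+1)c\}/g_c$, these two cases cover Theorem \ref{t1}. Assumptions \ref{a1} and \ref{a2} are in force until the proof of Theorem \ref{t4}.

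\subsection{Preliminaries}

\emph{Lag operators.} Let $D$, $F$ and $X=(x_1,\dots,x_v)$ have rows $d_t'$, $f_t'$ and $\varepsilon_t'$. Let $U_D$ be an orthonormal basis of $\col(D)$, and $P_D=U_DU_D'$. Let $L$ be the shift on $\mathbb R^T$ with $Le_t=e_{t+1}$ and $Le_T=0$, and let $S$ be the cyclic shift. For $0\le a,b\le m$, put
\[
L_a=L^a(I-P_D),\qquad K_{ab}=L_aL_b',\qquad N_a=I-K_{aa}.
\]
The $\wh\lambda_i$ are the cosines of the principal angles between $\col\{L_0(F,X)\}$ and $\sum_{a\ge1}\col\{L_a(F,X)\}$. They do not depend on $\Theta$ or $\wt L$.

The $L_a$ are contractions, and $L_a-S^a$ and $N_a$ have bounded rank. After $t^i$ is scaled by $T^{-i}$, the matrix $D'D/T$ has a positive definite limit. Hence a combination of the regressors with unit norm on $\{1,\dots,T\}$ is $O(T^{-1/2})$ on $\{-m,\dots,T+m\}$. The regressors span a shift-invariant space of sequences. So the columns of $L^aU_D$, and those of $(L^a)'U_D$, are within $O(T^{-1/2})$ of $\col(D)$ and are orthonormal up to $O(T^{-1})$. It follows that
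\begin{equation}\label{lag}
\max_t\|P_De_t\|+\|P_DL_a\|_F+\Big\|N_a-P_D-\sum_{t\le a}e_te_t'\Big\|\le CT^{-1/2}.
\end{equation}

\emph{The factors.} We use the three lag sets $\cA_0=\{0\}$, $\cA_1=\{1,\dots,m\}$ and $\cA_2=\{0,\dots,m\}$. The symbol $\sum^\pm$ denotes a sum over them with signs $+,+,-$. Let $P^{(i)}$ project onto the span of $L_aF$, $a\in\cA_i$. Let $\wt\lambda_1\ge\dots\ge\wt\lambda_r$ be the canonical correlations between the ranges of $P^{(0)}$ and $P^{(1)}$, with unit canonical vectors $u_i^0$ and $u_i^1$.

By Davydov's covariance inequality, each sample autocovariance of the factors up to lag $m$ has variance $O(1/T)$, and $E\|P_DF\|_F^2\le Cr$. Thus $(L_aF)_{a\in\cA_2}$ is within $O_p(r^{1/2})$, in Frobenius norm, of the matrix with rows $(f_t',\dots,f_{t-m}')$. Its Gram matrix divided by $T$ is within $O_p(rT^{-1/2})=o_p(1)$ of the covariance matrix in Assumption \ref{a2}. Moreover, $P(\max_t\|f_t\|^2>\epsilon T)\le Cr^2/(\epsilon^2T)\to0$. With (\ref{lag}), these facts give, in probability,
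\begin{equation}\label{fac}
\max_i|\wt\lambda_i-\lambda_i|\to0,\qquad \max_tP^{(2)}_{tt}\to0,\qquad \|P^{(2)}P_D\|\to0 .
\end{equation}
Also, $\lambda_1\le1-\delta$. We condition on the factors, and treat them as deterministic, with $(L_aF)_{a\in\cA_2}$ of full column rank and (\ref{fac}) satisfied.

\emph{The decomposition.} Fix a lag set $\cA$ of size $k$, which we suppress from the notation when possible. Let $Q_j$ project onto the orthogonal complement of the columns of $L_a(F,x_1,\dots,x_j)$, $a\in\cA$. Put $n_j=T-k(r+j)$ and $Y_j=(L_ax_{j+1})_{a\in\cA}$. The product $\prod_i(1-\wh\lambda_i^2)$ is the Gram determinant for $\cA_2$ divided by those for $\cA_0$ and $\cA_1$. Taking Schur complements gives
\begin{equation}\label{V}
V:=-\sum_{i\le p}\log(1-\wh\lambda_i^2)+\sum_{i\le r}\log(1-\wt\lambda_i^2)=\spm_{\cA}\ \sum_{j=0}^{v-1}\log\det(Y_j'Q_jY_j).
\end{equation}
Let $P_u$ project onto the span of all the $u_i^0$ and $u_i^1$. Then $P_*=P^{(2)}-P_u$ is a projection of rank $(m-1)r$. Writing $\langle Z\rangle=Z-EZ$, define
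\[
J=L_0'(P_u-P^{(0)})L_0+\sum_{a=1}^mL_a'(P^{(2)}-P^{(1)})L_a,\qquad \cJ=\frac1T\sum_{j=1}^v\langle x_j'Jx_j\rangle .
\]
Then $J\ge0$, and $\tr J=(m+1)r+o(1)$ by (\ref{lag}) and (\ref{fac}). By definition,
\begin{equation}\label{J}
\spm_{\cA}\ \sum_{a\in\cA}L_a'Q_0^{\cA}L_a=J+L_0'P_*L_0 .
\end{equation}

\emph{The Wilks law.} Let $\ell(a,b)=\sum_{i=a}^{b-1}E\log\chi^2_{T-q-i}$ and
\[
\mu^*(s)=\ell(s,p)+\ell(ms,mp)-\ell\{(m+1)s,(m+1)p\}.
\]
From (\ref{Lam}), $\mu_T(l)-\mu^*(s)=\ell(2s,p+s)-\ell(s,p)+\ell(ms+s,mp+s)-\ell(ms,mp)$. As a function of $n$, $E\log\chi_n^2$ equals $\log n-n^{-1}+O(n^{-2})$ and has derivative $n^{-1}+O(n^{-2})$. In the regular case with $s=o(T^{1/2})$, this yields
\begin{equation}\label{mu}
\mu_T(l)=\mu^*(s)+s\log g_{l/T}+O(ls^2/T^2),\qquad \mu^*(s)-\mu^*(r)=O\{(r+s)^2/T\}.
\end{equation}
The $h$th cumulant of $-\log\mathrm{Beta}(a,b)$ is $(h-1)!\sum_{i\ge0}\{(a+i)^{-h}-(a+b+i)^{-h}\}$. For $h=2$, comparison with integrals gives (\ref{sig}). For $h\ge3$, the cumulant is at most $C_ha^{2-h}$ times the second. So the standardized cumulants of $-\log\Lambda_T(v)$ are $O[\{n_*\sigma_T(v)\}^{2-h}]$, and this variable is asymptotically normal if $\df\to\infty$. If $\df$ is constant, the representation of beta variables by chi-squared variables gives $-T\log\Lambda_T(v)\to_d\chi^2_{\df}$.

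\subsection{Adding One Series}

From now on we may assume $\gamma\le3$. For a noise column $x$ with fourth cumulants $\kappa_t$, and a fixed matrix $B$,
\begin{equation}\label{qf}
E|x'Bx-\tr B|^\gamma\le C\|B\|_F^\gamma,\qquad \Var(x'Bx)=\tr BB'+\tr B^2+\sum_t\kappa_tB_{tt}^2 .
\end{equation}
The inequality follows from Lemma B.26 of Bai and Silverstein (2010). The identity is for real $B$.

The next lemma holds for any real contractions $L_a$ with $T$ columns. Let $R$ be a fixed complex symmetric matrix, let $\nu\in\mathbb C$, and put
\[
n=|\nu|,\qquad Y=(L_ax)_{a\in\cA},\qquad \Delta=Y'RY/\nu-I,\qquad \tau=\|E\Delta\|.
\]
Call the step \emph{good} if $\|\Delta\|\le1/20$. Let $G=(I+\Delta)^{-1}$ on a good step and $G=I$ otherwise. Define
\[
\Pi=RYGY'R/\nu,\qquad \Pi^0=RYY'R/\nu .
\]

\begin{lemma}\label{l1}
Suppose that $n\ge1$, $\|R\|\le C$, $\|R\|_F^2\le Cn$ and $\tau\le n^{-1/2}$. For a fixed matrix $B$, let $b_1=\max_{a,b}|\tr(L_a'RBRL_b)|$ and $b_2=\max_{a,b}\|L_a'RBRL_b\|_F$.

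(a) Both $E\|\Delta\|^\gamma$ and the probability of a bad step are at most $Cn^{-\gamma/2}$.

(b) $E|\tr\{(\Pi-\Pi^0)B\}|\le Cn^{-3/2}(b_1+b_2)$.

(c) If $\|B\|\le2$, then $|E\tr\{(\Pi-\Pi^0)B\}|\le C(\tau b_1+1)/n$ and $\Var\{\tr(\Pi B)\}\le C/n$.

(d) For fixed vectors $u$ and $z$, we have $E|u'\Pi z|^2\le Cn^{-2}\|Ru\|^2\|Rz\|^2$ and $|Eu'(\Pi-\Pi^0)z|\le Cn^{-3/2}\|Ru\|\|Rz\|$.
\end{lemma}

\begin{proof}
Part (a) follows from (\ref{qf}). We always have $\|G\|\le2$, $\|G-I\|\le C\|\Delta\|$ and $\|G-I+\Delta\|\le C\|\Delta\|^2$. Hence $E\|G-I\|^2\le C/n$ and $\|EG-I\|\le C(\tau+1/n)$. The matrix $\Xi=Y'RBRY/\nu$ satisfies $\|E\Xi\|\le Cb_1/n$ and $E\|\langle\Xi\rangle\|^2\le Cb_2^2/n^2$. Now apply the Cauchy--Schwarz inequality to
\begin{align*}
\tr\{(\Pi-\Pi^0)B\}&=\tr\{(G-I)E\Xi\}+\tr\{(G-I)\langle\Xi\rangle\},\\
\tr(\Pi B)-\tr E\Xi&=\tr\{(G-I)E\Xi\}+\tr\{G\langle\Xi\rangle\}.
\end{align*}
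In (c), use $b_1\le Cn$ and $b_2\le Cn^{1/2}$. In (d), take $B=zu'$, for which $b_1,b_2\le\|Ru\|\|Rz\|$.
\end{proof}

Let $E_j$ denote expectation given $x_1,\dots,x_j$. We first use Lemma \ref{l1} conditionally, with $R=Q_j$ and $\nu=n_j$. As long as the steps are good, $Q_j$ has rank $n_j$ and $\Pi_j=Q_j-Q_{j+1}$ is a projection of rank $k$.

We run the recursion up to a deterministic index $j_*$ with $n_{j_*}\to\infty$. We stop it after a bad step, or as soon as one of a specified list of bounds fails. The list always contains
\begin{equation}\label{tau}
\tau_j\le C_1(r/T+n_j^{-3/4}).
\end{equation}
For large $T$ this implies $\tau_j\le n_j^{-1/2}$, so the constants of Lemma \ref{l1} do not depend on $C_1$. All processes are frozen once stopped. Unless stated otherwise, we use $\Pi_j$ in the formulas for their increments even at a bad step. This alters them only on an event of probability at most $C\sum_{j<j_*}n_j^{-\gamma/2}\to0$. Put
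\[
\rho_j=\sum_{a\ne b\in\cA}\|Q_jK_{ab}Q_j\|_F^2+\sum_t(Q_j)_{tt}^2\le Cn_j .
\]

\begin{lemma}\label{l2}
Suppose that the sum of $\rho_j/n_j^2$ over the indices before stopping is at most a constant $C_0$. Then $C_1$ can be chosen, depending on $C_0$, so that the probability of stopping because of (\ref{tau}) tends to zero. On the event that the recursion is not stopped,
\begin{equation}\label{exp}
\sum_{j<j_*}\log\det(Y_j'Q_jY_j)=\sum_{j<j_*}\Big(k\log n_j+\tr\Delta_j-\tfrac12E_j\|\Delta_j\|_F^2\Big)+O_p\Big\{\Big(\sum_{j<j_*}n_j^{-\gamma/2}\Big)^{2/\gamma}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
The diagonal entries of $E_j\Delta_j$ are $-\tr(Q_jN_a)/n_j=O(1/n_j)$. An off-diagonal entry is $t_j=\tr(Q_jK_{ab})/n_j$, and $t_0=O\{(r+1)/T\}$. With $B=K_{ab}-t_jI$,
\[
t_{j+1}-t_j=-\tr(\Pi_jB)/n_{j+1}.
\]
Since $\tr(Q_jB)=0$, we have $\|Q_jBQ_j\|_F^2\le\rho_j$, and $\tr(Q_jBQ_jK_{ii})=O(1)$ for $i\in\cA$. Hence $b_1\le\rho_j+C$ and $E_j\tr(\Pi_j^0B)=O(1/n_j)$. By Lemma \ref{l1}(c), the increment has conditional mean at most $C(\tau_j\rho_j+1)/n_j^2$ in absolute value, and conditional variance at most $Cn_j^{-3}$. By the H\'ajek--R\'enyi inequality for martingales, the martingale part of $t_j$ is bounded by $n_j^{-3/4}$ for all $j$, except with probability $C\sum n_j^{-3/2}\to0$. Outside this event,
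\[
\tau_j\le C(r/T+n_j^{-3/4})+C\sum_{i<j}\tau_i\rho_i/n_i^2,
\]
and Gronwall's inequality proves the first claim.

On a good step, $\log\det(I+\Delta)=\tr\Delta-\frac12\|\Delta\|_F^2+O(\|\Delta\|^\gamma)$. Lemma \ref{l1}(a) bounds the sum of the remainders. The von Bahr--Esseen inequality with exponent $\gamma/2$ bounds the sum of the martingale differences $\|\Delta_j\|_F^2-E_j\|\Delta_j\|_F^2$. This gives (\ref{exp}).
\end{proof}

If $n_{j_*}/T$ stays away from zero, the hypothesis of Lemma \ref{l2} is automatic. Then, with probability tending to one, no stopping occurs and the Gram matrix is nonsingular.

\subsection{The Log-Determinants in the Regular Case}

In this subsection we consider the regular case with $v\to\infty$. Write $\nu_\cA(c)=1-|\cA|c$. For two lag sets $\cA$ and $\cB$, let $\varpi_h$ be the number of pairs $(a,b)\in\cA\times\cB$ with $a-b=h$. Define
\[
\Upsilon=\diag(\varpi_h)_{|h|\le m},\qquad (\Phi_j)_{hi}=T^{-1}\tr(Q_j^\cA S^hQ_j^\cB S^{-i}),\quad |h|,|i|\le m .
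\]
Then $\Phi_0=I+O(r/T)$. Let $U=(e_1,\dots,e_m,U_D)$. Let $\Omega$ be the diagonal matrix whose $t$th entry is $\#\{a\in\cA:a\ge t\}$ for $t\le m$, and whose last $q$ entries equal $k$. By (\ref{lag}), $\sum_{a\in\cA}N_a=U\Omega U'+O(T^{-1/2})$. Finally, let $\mathrm{band}(B)$ retain the entries of $B$ within cyclic distance $m$ of the diagonal.

\begin{lemma}\label{l3}
Uniformly in $j\le v$, with $c=j/T$,

(a) $\Phi_j-\Phi_0=\nu_\cA\nu_\cB(I-c\Upsilon)^{-1}-I+o_p(v/T)$;

(b) $U'Q_jU=\nu_\cA(I-c\Omega)^{-1}+o_p(1)$;

(c) $\|\mathrm{band}(TQ_j/n_j-TQ_0/n_0)\|_F=O_p(1)$.
\end{lemma}

\begin{proof}
(a) The $(h,i)$ entry of $T(\Phi_{j+1}-\Phi_j)$ is
\[
-\tr(\Pi^\cA S^hQ^\cB S^{-i})-\tr(Q^\cA S^h\Pi^\cB S^{-i})+\tr(\Pi^\cA S^h\Pi^\cB S^{-i}).
\]
It is bounded on a good step. Replace each $\Pi$ by $\Pi^0$, each resulting quadratic form in $x_{j+1}$ by its mean, and each $L_a$ by $S^a$. By (\ref{qf}), the error tends to zero in conditional probability, uniformly before stopping. Hence it tends to zero in conditional $L^1$ on good steps. The third term, for example, becomes $(\nu_\cA\nu_\cB)^{-1}\sum_{a,b}\Phi_{h,a-b}\Phi_{a-b,i}$. Thus $\Phi_j$ follows the Euler scheme with step $1/T$ for
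\[
\dot\Phi=-\Big(\frac{|\cA|}{\nu_\cA}+\frac{|\cB|}{\nu_\cB}\Big)\Phi+\frac{\Phi\Upsilon\Phi}{\nu_\cA\nu_\cB},
\]
with accumulated error $o_p(v/T)$. The solution starting at $I$ is $\nu_\cA\nu_\cB(I-c\Upsilon)^{-1}$. The entries of $\Phi_j$ are bounded, so its difference $\xi_j$ from this solution satisfies $\|\xi_j-\xi_0\|\le CT^{-1}\sum_{i<j}\|\xi_i\|+o_p(v/T)$. Since $\xi_0=o(1)$, Gronwall's inequality gives (a).

(b) Put $\Psi_j=U'Q_jU$, so that $\Psi_0=I+o(1)$ by (\ref{lag}) and (\ref{fac}). By Lemma \ref{l1}(d), its increments have conditional second moment $O(T^{-2})$ and conditional mean $-(k\Psi_j-\Psi_j\Omega\Psi_j)/n_j+O(T^{-3/2})$. The equation $\dot\Psi=-(k\Psi-\Psi\Omega\Psi)/\nu_\cA$, $\Psi(0)=I$, is solved by $\nu_\cA(I-c\Omega)^{-1}$. The inequalities of Doob and Gronwall give (b).

(c) The increment of $TQ_j/n_j$ is $(T/n_{j+1})(kQ_j/n_j-\Pi_j)$, and $\|kQ_j/n_j-E_j\Pi_j^0\|_F\le C/T$. Apply Lemma \ref{l1}(d) to the $O(T)$ entries of the band. In Frobenius norm, the band of the increment has conditional mean $O(1/T)$ and conditional second moment $O(1/T)$. Doob's inequality gives (c).
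\end{proof}

\begin{proposition}\label{p1}
In the regular case with $v\to\infty$, $\{V-\cJ-\mu^*(r)\}/\sigma_T(v)\to_dN(0,1)$.
\end{proposition}

\begin{proof}
By (\ref{sig}), $\sigma_T^2(v)$ has the order of $\df/T^2\ge v^2/T^2$. So errors of order $o_p(v/T)$ are negligible, and this includes the remainder $O_p(v^{2/\gamma}/T)$ in (\ref{exp}). All estimates below are uniform in $j$.

\emph{The conditional means.} Put $G_c(i)=i/(1-ic)$. Lemma \ref{l3}(b) gives
\[
E_j\tr\Delta_j=-\frac{kq}{n_j}-\frac1T\sum_{t=1}^mG_{j/T}(\Omega_{tt})+o_p(1/T).
\]
The middle term vanishes for $\cA_0$ and is the same for $\cA_1$ and $\cA_2$. It therefore cancels in (\ref{V}).

Next apply (\ref{qf}) to $B=L_a'Q_jL_b$. We have $\tr BB'=n_j+O(1)$. Also $\tr B^2=\tr(Q_jS^{b-a}Q_jS^{b-a})+O(1)$, which is $n_j+O(1)$ if $a=b$, and is $o_p(T)$ otherwise by Lemma \ref{l3}(a). By Lemma \ref{l3}(c), $\sum_t(TB_{tt}/n_j-1_{a=b})^2=O_p(r+1)$. Since $\tau_j^2=o(1/T)$ by (\ref{tau}),
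\[
E_j\|\Delta_j\|_F^2=\frac{k(k+1)}{n_j}+\frac k{T^2}\sum_t\kappa_t+o_p(1/T).
\]
The cumulant term cancels in (\ref{V}) because $\sum^\pm|\cA|=0$. Moreover,
\begin{equation}\label{chi}
k\log n-\frac{kq+k(k+1)/2}n=\sum_{i=0}^{k-1}E\log\chi^2_{n-q-i}+O(n^{-2}).
\end{equation}
We conclude that
\begin{equation}\label{mart}
V-\cJ-\mu^*(r)=\frac1T\sum_{j<v}\{x_{j+1}'(M_j-J)x_{j+1}-\tr(M_j-J)\}+o_p(v/T),
\end{equation}
where $M_j=\sum_\cA^\pm(T/n_j^\cA)\sum_{a\in\cA}L_a'Q_j^\cA L_a$.

\emph{The conditional variances.} Define $\bar M_j$ in the same way with $S^a$ in place of $L_a$. Then $\|M_j-\bar M_j\|_F\le C$. By (\ref{J}) and $T/n_0=1+O(r/T)$, we also have $\|\bar M_0-J-P_*\|_F\le C$. Expanding the square gives
\[
\|\bar M_j\|_F^2=\spm_\cA\ \spm_\cB\frac{T^3}{n_j^\cA n_j^\cB}\sum_h\varpi_h(\Phi_j)_{hh}.
\]
For lag sets of sizes $k_1\le k_2$, we have $\sum_hG_c(\varpi_h)=(k_2-k_1+1)G_c(k_1)+2\sum_{i<k_1}G_c(i)$. The signed sum of this expression over the nine pairs is
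\[
\varphi(c)=G_c(m+1)-G_c(m)-G_c(1)=2mc+O(c^2).
\]
Since $n_j^\cA/T=\nu_\cA(j/T)-|\cA|r/T$, Lemma \ref{l3}(a) yields
\[
\|\bar M_j\|_F^2-\|\bar M_0\|_F^2=T\varphi(j/T)+O(rv/T)+o_p(v).
\]
Because $J\ge0$ and $\tr J\le Cr$, Lemma \ref{l1}(d) gives $\tr\{(\bar M_j-\bar M_0)J\}=O_p(rv/T)$. Recall that $mp-r=mv+(m-1)r\to\infty$. It follows that
\begin{equation}\label{frob}
\|M_j-J\|_F^2=(m-1)r+T\varphi(j/T)+o_p(mp-r).
\end{equation}
By Lemma \ref{l3}(c) and (\ref{fac}), $\sum_t(M_j-J)_{tt}^2\le2\sum_t(P_*)_{tt}^2+O_p(1)=o_p(mp-r)$. So the conditional variances in (\ref{mart}) sum to
\[
\frac2{T^2}\sum_{j<v}\{(m-1)r+T\varphi(j/T)\}+o_p(\df/T^2).
\]
The leading term is asymptotic to $2\,\df/T^2$ if $v/T\to0$. It tends to $2\int_0^c\varphi=-2\log(1-\theta_c^2)$ if $v/T\to c>0$. Both agree with (\ref{sig}). By (\ref{qf}) and (\ref{frob}), the conditional Lyapunov ratio of order $\gamma$ is $O_p(v^{1-\gamma/2})$. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) completes the proof.
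\end{proof}

\subsection{The Largest Canonical Correlations}

We remain in the regular case, but $v$ may now be bounded. For complex $w$, put $z_0=w+c(1-w^2)/w$ and $z_1=w+mc(1-w^2)/w$, so that $z_0z_1=\psi_c(w^2)$. Define
\[
\Gamma_c=\frac{1-w^2}{1-z_0z_1}\begin{pmatrix}z_1&-1\\-1&z_0\end{pmatrix}\otimes I_T,\qquad \mathsf K=\diag(1,m)\otimes I_T .
\]
Inverting the $2\times2$ matrix shows that
\begin{equation}\label{char}
\Gamma_c^{-1}=\Gamma_0^{-1}-(c/w)\mathsf K .
\end{equation}
Let $\sL_0=(L_0',0)'$ and $\sL_a=(0,L_a')'$ for $a\ge1$; these are $2T\times T$ matrices. The matrix $\sN=\mathsf K-\sum_a\sL_a\sL_a'$ has bounded rank and norm. Let $H_j$ be an orthonormal basis of the span of $\sL_ax_i$, $0\le a\le m$, $i\le j$, and put
\[
R_j(w)=\Gamma-\Gamma H_j(H_j'\Gamma H_j)^{-1}H_j'\Gamma,\qquad \Gamma=\Gamma_{j/T}.
\]
Thus $R_0=\Gamma_0$. Let $\vartheta_j$ be the largest squared canonical correlation between the present and the past of the first $j$ noise series, with $\vartheta_0=0$. We will prove that
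\begin{equation}\label{edge}
P\{\vartheta_j\le e(j/T)+\epsilon\ \text{for all }j\le v\}\to1\qquad\text{for every }\epsilon>0 .
\end{equation}

Fix $0<w_-<w_+<1$ with $w_-^2>\limsup\theta_{v/T}$. Let $\cC$ be the union of $[w_-,w_+]$ and the boundary of the rectangle $\{w_-\le\mathrm{Re}\,w\le w_+,\ |\mathrm{Im}\,w|\le\eta\}$. In canonical coordinates, and apart from the scalar factor in $\Gamma$, the matrix $H_j'\Gamma H_j$ splits into scalars $z_0$ and $2\times2$ blocks. The determinant of each block is $\psi_c(w^2)$ minus a squared canonical correlation. We have (\ref{ident}) and $\psi_c(\omega)-e(c)=g_c(\omega-\theta_c)^2/\omega$, and $\theta_c$ increases with $c$. Therefore, for small fixed $\epsilon$ and $\eta$, the inequality in (\ref{edge}) makes $R_j$ analytic and uniformly bounded on a fixed neighborhood of the rectangle. In particular, $R_j$ is uniformly Lipschitz on the rectangle.

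\begin{lemma}\label{l4}
Assume (\ref{edge}). Let $\sH$ be a deterministic real matrix with $\bar r$ orthonormal columns, where $1\le\bar r=o(T^{1/2})$, and suppose that $\sup_\cC\|\sN\Gamma_0\sH\|_F\to0$. Put $\cE=\sH'(R_v-R_0)\sH$. There is an event $\mathcal O$ with $P(\mathcal O)\to1$ such that, uniformly in $w\in\cC$ and in deterministic $B$ with $\|B\|\le C$,
\begin{gather}
E\|\cE\|_F^21_{\mathcal O}=o(v/T),\label{iso1}\\
E\Big|\tr(B\cE)+\frac1{Tw}\sum_{j=1}^v\sum_{a=0}^m\langle x_j'\sL_a'\Gamma_0\sH B\sH'\Gamma_0\sL_ax_j\rangle\Big|1_{\mathcal O}=o(v/T).\label{iso2}
\end{gather}
The lemma also holds with $S^a$ in place of $L_a$ throughout, in which case $\sN=0$.
\end{lemma}

\begin{proof}
Let $R_j^+$ be defined from $H_j$ and $\Gamma_{(j+1)/T}$. If $H_\perp$ is a basis of $\col(H_j)^\perp$, then $R_j=H_\perp(H_\perp'\Gamma^{-1}H_\perp)^{-1}H_\perp'$. So (\ref{char}) gives $R_j^+-R_j=R_j^+\mathsf KR_j/(Tw)$. Use the notation of Lemma \ref{l1} with $R=R_j^+$, $\nu=Tw$ and the operators $\sL_a$. On a good step, $R_{j+1}=R_j^+-\Pi_j$ by the Schur complement formula. Since $E_j\Pi_j^0=R_j^+(\mathsf K-\sN)R_j^+/(Tw)$,
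\begin{equation}\label{inc}
R_{j+1}-R_j=-(\Pi_j-E_j\Pi_j^0)+R_j\sN R_j/(Tw)+O(T^{-2}),
\end{equation}
with the remainder in operator norm.

Let $t_j(w)=\max_{a,b}T^{-1}|\tr\{(R_j-R_0)\sL_a\sL_b'\}|$, so that $\tau_j\le C(t_j+1/T)$. Stop when the inequality in (\ref{edge}) fails, when $\sup_\cC t_j>T^{-3/5}$, or after a step that is bad for some $w\in\cC$. Let $\mathcal O$ be the event of no stopping.

The function $\Delta_j-E_j\Delta_j$ is analytic near $\cC$, with $\gamma$th moment $O(T^{-\gamma/2})$ at each point. By the mean value inequality, its supremum over $\cC$ obeys the same moment bound. Hence a bad step occurs with probability $O(T^{1-\gamma/2})$. By (\ref{inc}) and Lemma \ref{l1}(c), the normalized traces in $t_j$ have increments with conditional mean $O(t_j/T+T^{-2})$ and conditional variance $O(T^{-3})$. The inequalities of Doob and Gronwall give $E\max_jt_j(w)^2\le CT^{-2}$ for each $w$. By the Lipschitz property and a net of $O(T^{3/5})$ points, the second stopping rule adds probability $O(T^{3/5}T^{6/5}T^{-2})=o(1)$. Thus $P(\mathcal O)\to1$.

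Let $\mathsf V$ be an orthonormal basis of $\col(\sH)+\col(\sN)$, and put $a_j^2=E\|\mathsf V'(R_j-R_0)\sH\|_F^2$ for the stopped process. The $L^2$ norm of $\|\sN R_j\sH\|_F$ is at most $Ca_j+o(1)$. Applying Lemma \ref{l1}(d) entrywise in (\ref{inc}) gives
\[
a_j\le C\sqrt v\,\bar r/T+Cv\bar rT^{-3/2}+CT^{-1}\sum_{i<j}\{a_i+o(1)\}.
\]
Hence $\max_ja_j\le C\sqrt v\,\bar r/T+o(v/T)$, which proves (\ref{iso1}). The same entrywise bounds, with $\|R_j\sN R_j\|_F\le C$, give $E\|(R_j-R_0)\sH\|_F^2\le Cv\bar r/T$.

Finally, take the trace of (\ref{inc}) against $\sH B\sH'$. By Lemma \ref{l1}(b), replacing $\Pi_j$ by $\Pi_j^0$ costs $O(\bar rT^{-3/2})=o(1/T)$ per step in $L^1$. The term containing $\sN$ is at most $C\|\sN R_j\sH\|_F/T$, which is $o(1/T)$ in $L^1$. The remainder contributes $O(\bar r/T^2)$. What is left is the martingale $-\sum_j\tr\{(\Pi_j^0-E_j\Pi_j^0)\sH B\sH'\}$. By (\ref{qf}), replacing $R_j^+$ by $\Gamma_0$ in it produces an error with variance at most
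\[
CT^{-2}\sum_{j<v}E\|(R_j^+-R_0)\sH\|_F^2\le Cv^2\bar r/T^3=o(v^2/T^2).
\]
This proves (\ref{iso2}).
\end{proof}

We use the following counting rule. Let $\sH$ be block diagonal, and adjoin its two blocks to the present and past spaces of the noise. For $w\in[w_-,w_+]$ and $c=v/T$, the negative index of the form $\Gamma_c$ on the direct sum of the enlarged spaces is the number of their squared canonical correlations above $\psi_c(w^2)$. Under the inequality in (\ref{edge}), $H_v'\Gamma_cH_v$ is positive definite. By the additivity of inertia over Schur complements,
\begin{equation}\label{count}
\#\{\text{squared correlations above }\psi_c(w^2)\}=\#\{\text{negative eigenvalues of }\sH'R_v(w)\sH\}.
\end{equation}

\begin{lemma}\label{l5}
Statement (\ref{edge}) holds.
\end{lemma}

\begin{proof}
Since $\vartheta_j$ is nondecreasing and $e$ is continuous with $e(0)=0$, it suffices to consider $j=\lfloor cT\rfloor$ for a fixed $c\in(0,1/(m+1))$. Let $X$ now have $j$ columns, appending independent Gaussian columns if necessary.

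We use the following combination of Theorem 2.6 of Brailovskaya and van Handel (2024) and Theorem 2.2 of Bandeira et al.\ (2024). Let $\cL$ be a symmetric $d\times d$ random matrix such that $\langle\cL\rangle$ is a sum of independent, centered, symmetric matrices of norm at most $\varrho$. Let $\varsigma^2=\|E\langle\cL\rangle^2\|$, and let $\upsilon^2$ be the operator norm of the covariance matrix of the entries. With probability at least $1-2/d$, the Hausdorff distance between the spectra of $\cL$ and $\cL_{\rm free}$ is at most
\begin{equation}\label{free}
C\{(\upsilon\varsigma)^{1/2}(\log d)^{3/4}+(\varrho\varsigma^2)^{1/3}(\log d)^{2/3}+\varrho\log d\}.
\end{equation}
Here $\cL_{\rm free}$ is the matrix of semicircular elements with the same mean and covariance. Its moments are sums over noncrossing pairings, formed from $E\cL$ and the map $M\mapsto E\langle\cL\rangle M\langle\cL\rangle$. They determine its spectrum, because the underlying trace is faithful.

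\emph{Cyclic lags.} First replace $L_a$ by $S^a$, and put $\mathcal H=T^{-1/2}\diag\{X,(SX,\dots,S^mX)\}$. Fix $z_*\in(e(c)^{1/2},1)$. For $z\in[z_*,1]$, choose a real $2\times2$ matrix $Z_z$, continuous in $z$, with $Z_z'\diag(1,-1)Z_z=\left(\begin{smallmatrix}z&-1\\-1&z\end{smallmatrix}\right)$. Let
\[
\cL_z=\begin{pmatrix}\diag(1,-1)\otimes I_T&(Z_z\otimes I_T)\mathcal H\\ \mathcal H'(Z_z'\otimes I_T)&0\end{pmatrix}.
\]
By a Schur complement, $\cL_z$ is singular if $z$ is a canonical correlation. Let $\cL_z^\circ$ be the same matrix with $X,SX,\dots,S^mX$ replaced by independent standard Gaussian matrices. In that model the largest squared canonical correlation tends to $e(c)$ (Johnstone, 2008; Bao et al., 2019), and the singular values of $\mathcal H$ stay away from zero and infinity. So $\sup_z\|(\cL_z^\circ)^{-1}\|\le C$ with probability tending to one.

Consider the algebra of matrices $\diag(M_1\otimes I_T,M_2\otimes I_j)$, where $M_1$ is $2\times2$ and $M_2$ is diagonal of order $m+1$. It contains the common mean of $\cL_z$ and $\cL_z^\circ$. Their covariance maps preserve it and agree on it, because $S$ is orthogonal and $\tr S^h=0$ for $0<|h|\le m$. So the two free models have the same spectrum.

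For both matrices, $\varsigma=O(1)$ and $\upsilon=O(T^{-1/2})$. Truncate the entries at $T^{1/2-\epsilon_1}$, with $\epsilon_1>0$ small in terms of $\gamma$. As $2\gamma>4$, no entry changes with probability tending to one. The means and variances change by $o(T^{-3/2})$ and $o(T^{-1})$, so restandardizing changes $\mathcal H$ by $o_p(1)$ in Frobenius norm. Thus (\ref{free}) applies with $\varrho=O(T^{-\epsilon_1})$, and the spectra of $\cL_z$ and $\cL_z^\circ$ are within $o_p(1)$ of each other for each $z$. At $z=z_*$ this gives $\|\mathcal H\|\le C$ with probability tending to one. A finite net in $z$ then shows that all the $\cL_z$ are nonsingular with probability tending to one. This proves (\ref{edge}) for cyclic lags.

\emph{Actual lags.} Let $\mathcal X_0=\col(X)$ and $\mathcal X_1=\col(SX,\dots,S^mX)$. Let $\mathcal U$ be the span of $\col(D)$ and the ranges of all $L_a-S^a$; it has bounded dimension. Let the blocks of $\sH$ be orthonormal bases of $\col(D)$ and $\mathcal U$. For fixed $w\in(\theta_c^{1/2},1)$, the eigenvalues of $\sH'\Gamma_0\sH$ belong to $\{w-1,w,w+1\}$, and $w-1$ has multiplicity $q$. Apply the cyclic version of (\ref{iso1}), with $v=j$, and then (\ref{count}). With probability tending to one, exactly $q$ squared correlations between $\mathcal X_0+\col(D)$ and $\mathcal X_1+\mathcal U$ exceed $\psi_{j/T}(w^2)$. The common subspace $\col(D)$ accounts for all of them. Its orthogonal complement in the first space is $\col(L_0X)$, and the second space contains $\col(L_aX)$ for $a\ge1$. Hence $\vartheta_j\le\psi_{j/T}(w^2)$. Now let $w^2$ decrease to $\theta_c$.
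\end{proof}

\begin{proposition}\label{p2}
In the regular case, compute $\wh\omega_i$ with $c=v/T$, and put $\wt\lambda_i=0$ for $i>r$.

(a) $\max_{i\le p}|\wh\omega_i-\max(\wt\lambda_i^2,\theta_c)|\to0$ in probability.

(b) Under Assumption \ref{a3}, $W_T(v)=V+r\log g_c-\cJ+o_p(v/T)$.
\end{proposition}

\begin{proof}
If $r=0$, part (a) is Lemma \ref{l5} and part (b) is trivial. Otherwise let the blocks of $\sH$ be orthonormal bases of the ranges of $P^{(0)}$ and $P^{(1)}$. Lemma \ref{l4} applies by (\ref{lag}) and (\ref{fac}). The eigenvalues of $\sH'\Gamma_0\sH$ are $w\pm\wt\lambda_i$ and possibly $w$. By (\ref{count}) and Weyl's inequality,
\[
\#\{i:\wt\lambda_i>w+\|\cE\|\}\le\#\{i:\wh\omega_i>w^2\}\le\#\{i:\wt\lambda_i>w-\|\cE\|\}
\]
whenever $\|\cE\|<w$. Using (\ref{iso1}) on a fine finite grid of values of $w$ proves (a).

For (b), choose the rectangle so that $\wt\lambda_1,\dots,\wt\lambda_r$ lie inside it, at a fixed distance from its boundary. By (a), with probability tending to one it contains $\wh\omega_i^{1/2}$ exactly for $i\le r$. By the Schur determinant formula, $\det(\sH'R_v\sH)$ equals $\prod_i\{\psi_c(w^2)-\wh\lambda_i^2\}$ times an analytic function with no zeros on the rectangle. The equation $\psi_c(\omega_1)=\psi_c(\omega_2)$ forces $\omega_1=\omega_2$ or $\omega_1\omega_2=\theta_c^2$, so $\psi_c(w^2)$ is injective there. Hence the zeros of this determinant are $\wh\omega_1^{1/2},\dots,\wh\omega_r^{1/2}$, with multiplicity. Those of $\det(\sH'\Gamma_0\sH)$ are $\wt\lambda_1,\dots,\wt\lambda_r$.

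On the boundary, $B(w)=(\sH'\Gamma_0\sH)^{-1}$ is bounded, and $\sup\|\cE\|=o_p(1)$ by (\ref{iso1}) and the Lipschitz property. So $\log\det(I+B\cE)$ is defined by its power series and equals $\tr(B\cE)+O(\|\cE\|_F^2)$. The argument principle, integration by parts and Lemma \ref{l4} give
\begin{align*}
\sum_{i\le r}\log\frac{1-\wh\omega_i}{1-\wt\lambda_i^2}
&=\frac1{2\pi\mathrm i}\oint\frac{2w}{1-w^2}\log\det(I+B\cE)\,dw\\
&=-\frac1T\sum_{j,a}\langle x_j'\sL_a'\mathsf Z\sL_ax_j\rangle+o_p(v/T),
\end{align*}
where $\mathsf Z=(2\pi\mathrm i)^{-1}\oint2(1-w^2)^{-1}\Gamma_0\sH B\sH'\Gamma_0\,dw$. The pole of $\sH B\sH'$ at $\wt\lambda_i$ corresponds to the unit vector $2^{-1/2}(u_i^{0\prime},u_i^{1\prime})'$. Therefore
\[
\mathsf Z=\sum_{i\le r}\frac1{1-\wt\lambda_i^2}\begin{pmatrix}u_i^1-\wt\lambda_iu_i^0\\u_i^0-\wt\lambda_iu_i^1\end{pmatrix}\begin{pmatrix}u_i^1-\wt\lambda_iu_i^0\\u_i^0-\wt\lambda_iu_i^1\end{pmatrix}' .
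\]
Its diagonal blocks are $P_u-P^{(0)}$ and $P^{(2)}-P^{(1)}$. Thus $\sum_a\sL_a'\mathsf Z\sL_a=J$, and (b) follows from (\ref{W}) and (\ref{V}).
\end{proof}

\subsection{The Boundary Case}

\begin{proposition}\label{p3}
In the boundary case with $n_*\ge1$, $\{V-\mu^*(0)\}/\sqrt{2\log(T/n_*)}\to_dN(0,1)$.
\end{proposition}

\begin{proof}
For $\cA_0$ and $\cA_1$ we have $n_j\ge T/(m+1)$. By (\ref{exp}), these sets contribute $\ell(0,p)+\ell(0,mp)+O_p(1)$ to $V$. It remains to treat $\cA_2$, so let $k=m+1$. Take $j_*\le p$ with $n_{j_*}\to\infty$ and $n_{j_*}=o(T)$. Fix a small $\epsilon>0$, and let $j_1$ be the first index with $n_j\le\epsilon T$. Put
\[
\pi_j=\|(I-Q_j)P_D\|_F^2,\qquad \zeta_j=\sum_{t\le m}(Q_j)_{tt}.
\]
Besides (\ref{tau}), the stopping list now contains $\pi_j\le n_j^{-1/2}$ and, for $j\ge j_1$,
\begin{equation}\label{env}
\rho_j\le\bar\rho_j:=n_j(n_j/T)^{1/4}+n_j^{-1/4},\qquad \zeta_j\le\bar\zeta_j:=(n_j/T)^{1/4}+n_j^{-1/4}.
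\end{equation}
Then Lemma \ref{l2} applies, with $C_1$ depending on $\epsilon$. In Steps 1 and 2, $C$ does not depend on $\epsilon$, and we often omit the index $j$.

\emph{Step 1: the bound on $\pi_j$.} By (\ref{lag}), $\|P_DQL_a\|_F\le\pi^{1/2}+CT^{-1/2}$. Lemma \ref{l1}(b) with $B=P_D$ gives
\[
E_j\pi_{j+1}\le\pi+(k/n)(1+Cn^{-1/2})(\pi^{1/2}+CT^{-1/2})^2 .
\]
Since $(\pi/T)^{1/2}\le(1+n\pi)(nT)^{-1/2}$, it follows that
\[
E_j(1+n_{j+1}\pi_{j+1})\le(1+n\pi)\{1+Cn^{-3/2}+C(nT)^{-1/2}\}.
\]
The factors in braces have a bounded product, and $\pi_0=0$. The maximal inequality for nonnegative supermartingales gives $\max_jn_j\pi_j=O_p(1)$. So the bound on $\pi_j$ causes stopping with probability $o(1)$.

\emph{Step 2: the bounds (\ref{env}).} Apply Lemma \ref{l3} to the first $j_1$ series, noting that $\varpi_h\le m$ for $h\ne0$ and $\Omega_{tt}\le m$ for $t\le m$. It gives $\rho_{j_1}\le C\epsilon^2T$ and $\zeta_{j_1}\le C\epsilon$ with probability tending to one.

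Let $j\ge j_1$, and let $Z$ be a contraction determined by $x_1,\dots,x_j$. By (\ref{lag}),
\[
\tr(Z'QN_aQZ)\le(\zeta+CT^{-1/2})\|QZ\|_F^2+2\pi+2\|P_DZ\|_F^2 .
\]
On a good step, $\Pi\ge(20/21)\Pi^0$. The nonnegative quadratic form $\tr(Z'\Pi^0Z)$ has conditional $L^2$ norm at most $C$ times its conditional mean, so bad steps carry a vanishing fraction of that mean. For small $\epsilon$ and large $T$, therefore,
\begin{equation}\label{low}
E_j\|\Pi Z\|_F^21_{\rm good}\ge\frac{0.9k}n\|QZ\|_F^2-\frac Cn(\pi+\|P_DZ\|_F^2).
\end{equation}
Taking $Z=(e_1,\dots,e_m)$ gives
\begin{equation}\label{zeta}
E_j\zeta_{j+1}1_{\rm good}\le(1-0.9k/n)\zeta+Cn^{-3/2}.
\end{equation}

For $K=K_{ab}$ with $a\ne b$, and $Z_Q=\diag(Q_{tt}^{1/2})$, a good step satisfies
\begin{align*}
\|Q_{j+1}KQ_{j+1}\|_F^2&=\|QKQ\|_F^2-\|\Pi KQ\|_F^2-\|\Pi K'Q\|_F^2+\|\Pi K\Pi\|_F^2,\\
\sum_t(Q_{j+1})_{tt}^2&=\sum_tQ_{tt}^2-2\|\Pi Z_Q\|_F^2+\sum_t\Pi_{tt}^2 .
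\end{align*}
Apply (\ref{low}) with $Z=KQ$, $K'Q$ and $Z_Q$. In each case $\|P_DZ\|_F^2\le Cn/T$ by (\ref{lag}). Lemma \ref{l1}(d) gives $E_j\sum_t\Pi_{tt}^2\le C\rho/n^2$. On a good step, $\|\Pi K\Pi\|_F\le C\|Y'QKQY\|_F/n$. Each entry of $Y'QKQY$ has conditional variance at most $C\rho$, and conditional mean at most $\rho+n\tau+C\rho^{1/2}$ in absolute value. So the positive terms contribute at most $C(\rho^2+\rho)/n^2+C\tau^2$. As $(\rho+1)/n\le\epsilon^{1/4}+o(1)$, we obtain
\begin{equation}\label{rho}
E_j\rho_{j+1}1_{\rm good}\le(1-1.5k/n)\rho+C(1+C_1^2)n^{-3/2}+C/T .
\end{equation}

Set $\rho_j$ and $\zeta_j$ to zero after a bad step. We have $\bar\rho_{j+1}/\bar\rho_j\ge1-1.5k/n$ and $\bar\zeta_{j+1}/\bar\zeta_j\ge1-0.9k/n$. By (\ref{zeta}) and (\ref{rho}), the nonnegative process $\rho_j/\bar\rho_j+\zeta_j/\bar\zeta_j$ is a supermartingale up to deterministic increments with total at most
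\[
C\sum_{j<j_*}\{(1+C_1^2)n_j^{-5/4}+T^{-3/4}n_j^{-5/4}\}=o(1).
\]
With probability tending to one it starts below $C\epsilon^{3/4}$. By the maximal inequality, the total probability of stopping is at most $C\epsilon^{3/4}+o(1)$.

\emph{Step 3: the limit up to $j_*$.} By (\ref{lag}), (\ref{qf}) and $Q_{st}^2\le Q_{ss}Q_{tt}$,
\begin{align*}
E_j\tr\Delta&=-kq/n+O\{(\zeta+\pi+T^{-1/2})/n\},\\
E_j\|\Delta\|_F^2&=k(k+1)/n+O\{\tau^2+(\rho+1)/n^2\},\\
\Var_j(\tr\Delta)&=2k/n+O\{(\rho+1)/n^2\}.
\end{align*}
For fixed $\epsilon$, the errors have bounded sums before stopping. Also $\sum_{j<j_*}2k/n_j=2\log(T/n_{j_*})+O(1)$, and the Lyapunov condition follows from Lemma \ref{l1}(a). If stopping occurs, continue the martingale with independent $N(0,2k/n_j)$ increments. Apply the martingale central limit theorem, use (\ref{exp}) and (\ref{chi}), and then let $\epsilon\to0$. This yields
\begin{equation}\label{part}
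\frac{\sum_{j<j_*}\log\det(Y_j'Q_jY_j)-\ell(0,kj_*)}{\sqrt{2\log(T/n_{j_*})}}\to_dN(0,1).
\end{equation}
If $n_*\to\infty$, taking $j_*=p$ completes the proof.

\emph{Step 4: bounded $n_*$.} For the true projections, $\rho_j$ and $\zeta_j$ are nonincreasing in $j$. Using (\ref{env}) at an index with $n_j\sim T^{1/10}$, and letting $\epsilon\to0$, we get $\rho_{p-h}+\zeta_{p-h}\to0$ in probability for every fixed $h$. Let $\mathbf Y$ collect the $kh$ lagged columns of the last $h$ series, and put $\mathcal D_h=\log\det(\mathbf Y'Q_{p-h}\mathbf Y)$.

The intersection of the range of $Q_{p-h}$ with $\col(D)^\perp$ has dimension at least $T-k(p-h)-q\ge kh$. Choose $kh$ orthonormal vectors in it, measurably with respect to the earlier series, as the columns of $Z$. By (\ref{lag}) and the convergence just shown, $Z'K_{ab}Z\to1_{a=b}I$ and $\max_t\|Z'L_ae_t\|\to0$ in probability. By Lyapunov's theorem, $Z'\mathbf Y$ converges in law to a square standard Gaussian matrix. Since $\mathcal D_h\ge\log\{\det(Z'\mathbf Y)^2\}$, the variable $\mathcal D_h$ is bounded below in probability for each fixed $h$.

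A diagonal argument now gives $h=h_T\to\infty$, with $h\le\log\log T$, such that the negative part of $\mathcal D_h$ is $o_p(\sqrt{\log T})$. Take $j_*=p-h$ in (\ref{part}). With probability tending to one, $Q_{p-h}$ has rank $O(h)$. The arithmetic--geometric mean inequality and Markov's inequality then bound the positive part of $\mathcal D_h$ by $O_p(h\log h)$. Finally, $\ell(kj_*,kp)=O(h\log h)$ and $\log(T/n_{j_*})\sim\log T$. So the last $h$ series are negligible, and (\ref{part}) gives the result.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{t1}]
In view of the limits of the Wilks law found above and P\'olya's theorem, it suffices to prove the normal and chi-squared limits. The boundary case is Proposition \ref{p3}. The regular case with $v\to\infty$ follows from Propositions \ref{p1} and \ref{p2}(b) and (\ref{mu}).

It remains to consider constant $v$. Put $\mathbf Y=(L_aX)_{a\in\cA}$. Then $\mathbf Y'\mathbf Y/T=I+O_p(T^{-1/2})$ and $\mathbf Y'(I-Q_0)\mathbf Y/T=O_p(r/T)$. As $r=o(T^{1/2})$,
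\[
\log\det(\mathbf Y'Q_0\mathbf Y/T)=\log\det(\mathbf Y'\mathbf Y/T)-\tr\{\mathbf Y'(I-Q_0)\mathbf Y\}/T+o_p(1/T).
\]
Take the signed sum, expand the first term to second order, and use (\ref{J}). In Proposition \ref{p2}(b), the terms involving $J$ then reduce to $v\tr J/T$, which cancels $r\log g_{v/T}$ up to $o(1/T)$. By (\ref{fac}), we are left with
\begin{equation}\label{fixed}
TW_T(v)=\sum_{a=1}^m\Big\|T^{-1/2}\sum_{t>a}\varepsilon_t\varepsilon_{t-a}'\Big\|_F^2+\sum_{j=1}^vx_j'P_*x_j+o_p(1),\qquad \max_t(P_*)_{tt}\to0 .
\end{equation}

Suppose that $(m-1)r$ is constant. The $mv^2$ normalized autocovariances, and the $v(m-1)r$ coordinates of the vectors $P_*x_j$ in an orthonormal basis, are sums of martingale differences in $t$. Their conditional covariance matrices sum to $I+o_p(1)$, and the Lyapunov condition holds. They are therefore jointly asymptotically standard normal, and (\ref{fixed}) converges to $\chi^2_{\df}$.

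Suppose instead that $(m-1)r\to\infty$. The first term of (\ref{fixed}) is $O_p(1)$, and the diagonal part of $x_j'P_*x_j$ has variance $o(r)$. By de Jong (1987), $x_j'Bx_j/(\sqrt2\|B\|_F)\to_dN(0,1)$ for symmetric $B$ with zero diagonal and $\|B\|/\|B\|_F\to0$. This applies to the off-diagonal part of $P_*$, so $\{TW_T(v)-\df\}/\sqrt{2\,\df}\to_dN(0,1)$. For any $p=O(T^{1/2})$, we have
\begin{equation}\label{mean}
\mu_T(v)=\{1+O(T^{-1})\}\sum_{i=0}^{v-1}\int_0^{mp-r}\frac{du}{T-2r-i-u}=\frac{\df}T\Big\{1+\frac{(m+1)p}{2T}+O\Big(\frac{r+1}T\Big)\Big\}.
\end{equation}
Here $p=o(T^{1/2})$, so $T\mu_T(v)=\df+o(\df^{1/2})$. With (\ref{sig}), this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Proposition \ref{p2}(a) and (\ref{W2}), $S_T(v)/(T-m+1)=W_T(v)+O_p(rv^2/T^2)$, with equality and no remainder if $r=0$. If $\kappa<\infty$, the remainder is $o_p(\df^{1/2}/T)$. The claim then follows from Theorem \ref{t1}, (\ref{sig}) and (\ref{mean}), since $\df\le mp^2$ always and $\df\sim mp^2$ when $\kappa>0$.

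If $\kappa=\infty$, then $v\sim p$, and $-\log\beta\ge1-\beta$ gives
\[
\mu_T(v)\ge\sum_{i<v}\frac{mp-r}{T-i}\ge\frac{\df}T\Big(1+\frac{v-1}{2T}\Big).
\]
Thus $(T-m+1)\mu_T(v)-\df\ge p^3/(CT)$. By (\ref{sig}), this is of larger order than $T\sigma_T(v)$, $\df^{1/2}$ and $rv^2/T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Write $\wh\omega_i(l)$ to show the dependence on $l=p-s$.

(i) By Proposition \ref{p2}(a) and Assumption \ref{a3}, the $\wh\omega_i(v)$ with $i\le r$ stay away from $\theta_{v/T}$ and $1$ with probability tending to one. On that event $\wh\omega_i(l)-\wh\omega_i(v)=O(r/T)$, uniformly in $i\le r$ and $s<r$. Hence (\ref{W}) and (\ref{mu}) give, uniformly in $s<r$,
\[
W_T(l)-\mu_T(l)=W_T(v)-\mu_T(v)-\sum_{s<i\le r}\log\{1-\wh\omega_i(v)\}+o_p(1)\ge\delta+o_p(1).
\]
By Chebyshev's inequality, the critical values are at most $\mu_T(l)+\alpha^{-1/2}\sigma_T(l)=\mu_T(l)+O(p/T)$. So all $s<r$ are rejected with probability tending to one. Theorem \ref{t1} applies to $s=r$.

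(ii) By (\ref{W}), (\ref{V}) and (\ref{mu}),
\[
W_T(l)-\mu_T(l)=V-\mu^*(r)+\sum_{i\le s}\log\{1-\wh\omega_i(l)\}-\sum_{i\le r}\log(1-\wt\lambda_i^2)+o(1).
\]
We have $\cJ=O_p(\sqrt{vr}/T)=o_p(1)$, and $\wh\omega_i(l)-\wh\omega_i(v)\to0$ by uniform continuity. Apply Propositions \ref{p1} and \ref{p2}(a), neither of which uses Assumption \ref{a3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Scale the factors to unit variance, and put $\Phi_f=\diag(\phi_i)$, $Z=(F,X)$ and $A=L_0'L_1$. For fixed unit vectors, the bilinear forms of the matrices below are Gaussian quadratic forms, and deviate from their means by more than a small $\epsilon$ with probability at most $2e^{-\epsilon^2T/C}$. Since $p=o(T)$, a net of the sphere gives, in operator norm,
\[
Z'L_a'L_aZ/T=I+o_p(1),\quad Z'AZ/T=\diag(\Phi_f,0)+o_p(1),\quad F'A^2F/T=\Phi_f^2+o_p(1).
\]
Block elimination in $Z'AZ/T$ multiplies it on both sides by matrices $I+o_p(1)$. Hence $\max_{i\le r}|\wh\lambda_i-\phi|=o_p(1)$, and the other $\wh\lambda_i$ are $1+o_p(1)$ times the singular values of the Schur complement
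\[
T^{-1}X'(A-B)X,\qquad B=AF(F'AF)^{-1}F'A .
\]
The matrix $B$ is independent of $X$, with $\|B\|_F=O_p(r^{1/2})$ and $\tr B=\tr\Phi_f+o_p(r)$. By (\ref{qf}), $T^{-1/2}X'BX\to bI_v$ in probability. By the martingale central limit theorem, $T^{-1/2}X'AX$ converges to a standard Gaussian $v\times v$ matrix $G$. Therefore $S_T(v)\to_d\|G-bI_v\|_F^2$. The correction in (\ref{W2}) is $O_p(r/T^2)$, so $TW_T(v)$ has the same limit.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt \parsep=0pt}
\item Bai, Z. and Silverstein, J. W. (2010). \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer.
\item Bandeira, A. S., Cipolloni, G., Schr\"oder, D. and van Handel, R. (2024). Matrix concentration inequalities and free probability II. Two-sided bounds and applications. arXiv:2406.11453.
\item Bao, Z., Hu, J., Pan, G. and Zhou, W. (2019). Canonical correlation coefficients of high-dimensional Gaussian vectors: finite rank case. \emph{Ann. Statist.} 47, 612--640.
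\item Bao, Z., Pan, G. and Zhou, W. (2015). The logarithmic law of random determinant. \emph{Bernoulli} 21, 1600--1628.
\item Brailovskaya, T. and van Handel, R. (2024). Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34, 1734--1838.
\item Bykhovskaya, A. and Gorin, V. (2022). Asymptotics of cointegration tests for high-dimensional VAR($k$). arXiv:2202.07150.
\item Chang, J., He, J., Li, W. and Lin, C. (2026). An adaptive $L_2$-type test for high-dimensional white noise. arXiv:2609.33418.
\item de Jong, P. (1987). A central limit theorem for generalized quadratic forms. \emph{Probab. Theory Related Fields} 75, 261--277.
\item D\"ornemann, N. (2023). Likelihood ratio tests under model misspecification in high dimensions. \emph{J. Multivariate Anal.} 193, 105122.
\item Gao, Z. and Tsay, R. S. (2019). A structural-factor approach to modeling high-dimensional time series and space-time data. \emph{J. Time Series Anal.} 40, 343--362. arXiv:1808.06518.
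\item Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.
\item Jia, L., Hu, S. and Gao, Z. (2026). Structural change detection in high-dimensional transformed factor models via canonical correlation analysis. arXiv:2606.01553.
\item Jiang, T. and Yang, F. (2013). Central limit theorems for classical likelihood ratio tests for high-dimensional normal distributions. \emph{Ann. Statist.} 41, 2029--2074.
\item Johnstone, I. M. (2008). Multivariate analysis and Jacobi ensembles: largest eigenvalue, Tracy--Widom limits and rates of convergence. \emph{Ann. Statist.} 36, 2638--2716.
\item Lawley, D. N. (1959). Tests of significance in canonical analysis. \emph{Biometrika} 46, 59--66.
\item Li, Z., Lam, C., Yao, J. and Yao, Q. (2019). On testing for high-dimensional white noise. \emph{Ann. Statist.} 47, 3382--3412.
\item Nguyen, H. H. and Vu, V. (2014). Random matrices: law of the determinant. \emph{Ann. Probab.} 42, 146--167.
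\item Onatski, A. and Wang, C. (2018). Alternative asymptotics for cointegration tests in large VARs. \emph{Econometrica} 86, 1465--1478.
\item Romano, J. P. and Thombs, L. A. (1996). Inference for autocorrelations under weak assumptions. \emph{J. Amer. Statist. Assoc.} 91, 590--600.
\item Tiao, G. C. and Tsay, R. S. (1989). Model specification in multivariate time series (with discussion). \emph{J. R. Stat. Soc. B} 51, 157--213.
\item Tieplova, D. and Loubaton, P. (2021). On the largest singular values of certain large random matrices with application to the estimation of the minimal dimension of the state-space representations of high-dimensional time series. arXiv:2110.11627.
\item von Soosten, P. and Warzel, S. (2019). Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} 24.
\end{list}

\end{document}
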